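\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The relative Schinzel hypothesis over non-normal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

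\begin{document}

\begin{abstract}
The relative Schinzel Hypothesis says that coprime polynomials without fixed divisor take coprime values. It is known for normal Noetherian domains. We show that an infinite finitely generated domain which is of positive characteristic, or seminormal, or of dimension one, satisfies it if and only if it is not a proper subring of finite index of another domain. For the remaining finitely generated domains we prove that the question is undecidable. We also settle the case of semilocal Noetherian domains, and determine the fields over which the hypothesis holds for all affine varieties. The results apply to the integral form of Hilbert's Irreducibility Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Schinzel's Hypothesis (H) \cite{SS} predicts that irreducible polynomials in $\Zz[y]$ take simultaneous prime values, unless a fixed divisor prevents it. Bodin, D\`ebes and Najib \cite{BDN} introduced a relative version, in which the values are only asked to be coprime and $\Zz$ is replaced by an integral domain $Z$. Throughout, $Q$ is the fraction field of $Z$ and $Z'$ is the integral closure of $Z$ in $Q$. A \emph{fixed divisor} of $P_1,\ldots,P_s\in Z[y]$ is an element of $Z$ dividing $P_i(m)$ for all $i$ and all $m\in Z$.

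\begin{definition}\label{def:RS}
The \emph{relative Schinzel Hypothesis} for $Z$, written (RS), is the following statement. Let $P_1,\ldots,P_s\in Z[y]$ ($s\geq2$) be nonzero, coprime in $Q[y]$, and such that

\smallskip\noindent
(AV) \emph{every fixed divisor of $P_1,\ldots,P_s$ is a unit.}
\smallskip

\noindent
Then for some $m\in Z$, every common divisor of $P_1(m),\ldots,P_s(m)$ is a unit.\footnote{This is the formulation of \cite{BDKN}, where it is called the coprime Schinzel Hypothesis. In \cite{BDN} only prime fixed divisors are excluded. The two agree for UFDs. The version with primes fails for every other Noetherian domain: take $(ay,a)$ with $a$ irreducible and not prime.}
\end{definition}

The main theorem of \cite{BDN} gives (RS) for PIDs, for UFDs containing an infinite field, and for polynomial rings over a UFD. Bodin, D\`ebes, K\"onig and Najib \cite{BDKN} extended it to all UFDs and Dedekind domains, among others, and found counterexamples such as $\Zz[\sqrt5]$. Behajaina, D\`ebes and K\"onig \cite{BDK} then proved (RS) for Krull domains and for polynomial rings over any domain. Density versions for rings of integers appear in \cite{BDW}.

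Normal Noetherian domains are thus covered. Among the non-normal ones both behaviours occur, and to our knowledge no criterion separating them was known. Ours is this maximality condition:

\smallskip\noindent
(M) \emph{$Z$ is not a proper subring of finite index of an integral domain.}
\smallskip

\noindent
Recall that $Z$ is \emph{seminormal} if every $x\in Q$ with $x^2,x^3\in Z$ lies in $Z$.

\begin{theorem}\label{thm:main}
Let $Z$ be an infinite domain, finitely generated as a ring. Then {\rm (RS)} implies {\rm (M)}. The two are equivalent in each of the following cases:

\noindent{\rm (a)} $Z$ has positive characteristic.

\noindent{\rm (b)} $Z$ is seminormal.

\noindent{\rm (c)} The group $Z'^\times/Z^\times$ is finite, as it is when $\dim Z=1$.
\end{theorem}

The sufficiency of (M) is proved in a stronger form and for more rings in Theorem \ref{thm:general}. Its main difficulty does not arise in Krull domains: an element of $Z$ may have infinitely many non-associate divisors. We control them with unit equations.

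\begin{example}\label{ex:intro}
An order in a number field satisfies (RS) if and only if it is the maximal order. The rings $\Ff_p[u^{\pm1},x^2,x^3]$ and $\{\varphi\in\Zz[x^{\pm1}] : \varphi(1)=\varphi(-1)\}$ satisfy (RS), by (a) and (b) respectively.

The ring $\{\varphi\in\Zz[x^{\pm1}] : \varphi'(1)=0\}$ satisfies (M) but not (RS). Take $P_1=(x-1)^2+(x-1)^3y$ and $P_2=(x-1)^4$. No nonunit of this ring divides both $(x-1)^2$ and $(x-1)^3$, so (AV) holds. Yet $(x-1)^2x^{m(1)}$ divides $P_1(m)$ and $P_2(m)$ for every $m$.
\end{example}

One would like to amend (M) so as to classify all finitely generated domains. No effective criterion can do this.

\begin{theorem}\label{thm:undec}
There is no algorithm which, given a finite presentation of a domain $Z$ of characteristic $0$ satisfying {\rm (M)}, decides whether {\rm (RS)} holds for $Z$.
\end{theorem}

There are complete answers in two other situations.

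\begin{theorem}\label{thm:local}
A semilocal Noetherian domain satisfies {\rm (RS)} if and only if it is normal.
\end{theorem}

\begin{theorem}\label{thm:var}
Let $k$ be a field. Then {\rm (RS)} holds for the coordinate rings of all geometrically integral affine $k$-varieties if and only if $k$ is neither a finite field nor a number field.
\end{theorem}

\begin{problem}
Does (RS) imply (M) for every infinite Noetherian domain? We prove this only for finitely generated domains and for semilocal ones.
\end{problem}

We turn to Hilbert's Irreducibility Theorem. Consider polynomials $P_1,\ldots,P_s\in Z[\underline t,\underline y]$ in two tuples of variables, irreducible over $Q$ and of positive degree in $\underline y$. The ring $Z$ is \emph{Hilbertian} if the tuples $\underline m$ over $Z$ for which all $P_i(\underline m,\underline y)$ are irreducible over $Q$ always form a Zariski-dense set. This holds when $Q$ is a finite extension of $\Qq$ or of a rational function field \cite[Theorem 4.6]{BDN2}.

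Put $P=P_1\cdots P_s$. Following \cite{BDK}, $Z$ is \emph{integrally Hilbertian} if, whenever no nonunit of $Z$ divides all the $P(\underline m,\underline y)$, there is a Zariski-dense set of $\underline m$ for which the $P_i(\underline m,\underline y)$ are irreducible over $Q$ and no nonunit of $Z$ divides $P(\underline m,\underline y)$. The $P_i(\underline m,\underline y)$ are then irreducible in $Z[\underline y]$.

\begin{corollary}\label{cor:HIT}
Theorems \ref{thm:main} and \ref{thm:undec}, and Theorem \ref{thm:var} for varieties of positive dimension, remain true with ``integrally Hilbertian'' in place of {\rm (RS)}.
\end{corollary}

Section \ref{sec:local} reduces (RS) to a question at finitely many prime ideals and deduces Corollary \ref{cor:HIT}. Section \ref{sec:pos} proves the positive results. Section \ref{sec:finite} treats the obstruction coming from finite residue fields and completes Theorems \ref{thm:main} and \ref{thm:local}. Section \ref{sec:nf} treats the obstruction coming from number fields and completes Theorems \ref{thm:undec} and \ref{thm:var}.

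\section{The local approach}\label{sec:local}

From now on $Z$ is Noetherian. We often use that a nonunit of $Z$ remains a nonunit in $Z'$.

\subsection{Critical primes}
For $x\in Q$, put $(Z:x)=\{z\in Z : zx\in Z\}$. Call a prime ideal \emph{critical} if it equals $(Z:x)$ for some $x\in Z'$, i.e.\ if it is associated to the $Z$-module $Z'/Z$.

\begin{lemma}\label{lem:crit}
{\rm (a)} If $a\neq0$ and $\fp$ is a noncritical associated prime of $Z/aZ$, then $Z_\fp$ is a discrete valuation ring.

\noindent{\rm (b)} If $\fm$ is a critical maximal ideal, there is a ring $B$, finite over $Z$, with $Z\subsetneq B\subset Z'$ and $\fm B=\fm$.

\noindent{\rm (c)} If $Z$ is infinite, {\rm (M)} holds if and only if no critical prime has finite index.
\end{lemma}

\begin{proof}
(a) We have $\fp=(Z:x)$ with $x\notin Z'$. So $x\fp$ is contained in $Z$ but not in $\fp$. Hence $x\fp Z_\fp=Z_\fp$, and $\fp Z_\fp$ is principal.

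(b) Write $\fm=(Z:x)$ with $x\in Z'$. Then $x\fm\subset Z\cap\fm Z'=\fm$. Take $B=Z[x]$.

(c) If $\fm$ is critical of finite index, then $B/Z$ in (b) is finite. Conversely, let $Z$ have finite index in a domain $B\neq Z$. The annihilator of $B/Z$ has finite index, so it is nonzero. Hence $B\subset Z'$, and any associated prime of $B/Z$ is critical of finite index.
\end{proof}

\subsection{The exceptional sets}\label{ssec:E}
Let $P_1,\ldots,P_s\in Z[y]$ be coprime in $Q[y]$. As in \cite[\S 2.1]{BDN}, fix a nonzero $\delta\in Z\cap\sum_iP_iZ[y]$. The common divisors of the $P_i(m)$ divide $\delta$ and depend only on $m$ modulo $\delta$. The ring $Z'$ is Krull by the Mori--Nagata theorem, so the divisors of $\delta$ fall into finitely many classes modulo $Z'^\times$.

Let $\Sigma$ be the finite set of associated primes of $Z/\delta Z\simeq\delta^{-1}Z/Z$. For a divisor $a$ of $\delta$, let $M_a\subset\delta^{-1}Z/Z$ be the submodule generated by the coefficients of all the $P_i/a$. Call the minimal primes of its support the \emph{witnesses} of $a$. They belong to $\Sigma$.

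For each $a$ having a witness of infinite index, choose such a witness $\fp(a)$. The choice is arbitrary until \S\ref{ssec:undec}. For $\fp\in\Sigma$ of infinite index, put
\[
E_\fp=\{m \bmod\fp : m\in Z,\ \text{some $a$ with $\fp(a)=\fp$ divides all the $P_i(m)$}\}\subset Z/\fp .
\]
A \emph{progression} of a domain $D$ is a set $b+cD$ with $b,c\in D$ and $c\neq0$.

\begin{proposition}\label{prop:glue}
Assume that no critical prime has finite index and that no $E_\fp$ contains a progression of $Z/\fp$. Then for some $m\in Z$, every common divisor of $P_1(m),\ldots,P_s(m)$ is a fixed divisor.
\end{proposition}

\begin{proof}
If $\fp\in\Sigma$ has finite index, $Z_\fp$ is the ring of a discrete valuation $v_\fp$. Let $\mu_\fp$ be the minimum of $v_\fp(P_i(z))$ over all $i$ and $z\in Z$, attained at $z=m_\fp$. The congruences $m\equiv m_\fp\pmod{\fp^{\mu_\fp+1}}$ define a class modulo an ideal $\mathfrak a$ of finite index.

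Number the other primes $\fp_1,\ldots,\fp_n$ of $\Sigma$ so that $\fp_j\not\subset\fp_i$ for $j<i$. Start with $m$ in the above class. For $i=1,\ldots,n$ in turn, pick $c\in\mathfrak a\fp_1\cdots\fp_{i-1}\setminus\fp_i$ and add a multiple of $c$ to $m$ so that $m\bmod\fp_i\notin E_{\fp_i}$. Each step preserves the earlier conditions.

Let $a$ divide all the $P_i(m)$. By construction $a$ has no witness of infinite index. So the support of $M_a$ consists of primes $\fp\in\Sigma$ of finite index, and at these $v_\fp(a)\leq\mu_\fp$. Thus for all $z\in Z$, the element $P_i(z)/a$ lies in every localization $Z_\fp$, hence in $Z$.
\end{proof}

\begin{lemma}\label{lem:finite}
{\rm (a)} Let $\eta_0,\ldots,\eta_d$ be elements of a $Z_\fp$-module, not all zero. The $m\in Z$ with $\sum_jm^j\eta_j=0$ lie in at most $d$ classes modulo $\fp$.

\noindent{\rm (b)} If the $a$ with $\fp(a)=\fp$ fall into finitely many classes modulo $Z_\fp^\times$, then $E_\fp$ is finite. This is the case if $\fp$ is not critical, or if $Z'^\times/Z^\times$ is finite.
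\end{lemma}

\begin{proof}
(a) By Nakayama's lemma, the module generated by the $\eta_j$ maps onto the residue field. This gives a nontrivial equation of degree at most $d$ for $m\bmod\fp$.

(b) For one $a$ in each class, choose $i$ with $P_i/a\notin Z_\fp[y]$ and apply (a) to its coefficients in $Q/Z_\fp$. The last assertion follows from Lemma \ref{lem:crit}(a) and from the finiteness modulo $Z'^\times$ noted above.
\end{proof}

\subsection{Proof of Corollary \ref{cor:HIT}}
The rings concerned are Noetherian and Hilbertian. We show that such a ring is integrally Hilbertian if and only if it satisfies (RS). For ``only if'', use the single polynomial $\sum_iP_i(t)y_i$.

For the converse we specialize one parameter at a time, as in \cite{BDK}. Write $\underline t=(t_1,\underline t')$. Let $F_1,\ldots,F_n$ ($n\geq 2$) be nonzero generators of the ideal of $Z[t_1]$ generated by the coefficients in $\underline y$ of all the $P(t_1,\underline m',\underline y)$. They are coprime in $Q[t_1]$, since a common irreducible factor would divide $P$, hence some $P_i$. An element divides all the $F_j(m_1)$ exactly when it divides $P(m_1,\underline m',\underline y)$ for all $\underline m'$.

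So the $F_j$ satisfy (AV), and (RS) gives a progression $b+\delta Z$ of values $m_1$ for which $P(m_1,\underline t',\underline y)$ again satisfies the divisor assumption. Apply the Hilbertian property to the $P_i(b+\delta t_1,\underline t',\underline y)$. For infinitely many $m_1$ in the progression, the $P_i(m_1,\underline t',\underline y)$ are irreducible over $Q$ and of positive degree in $\underline y$. Induction on the number of parameters concludes the proof. \qed

\section{The positive results}\label{sec:pos}

\begin{theorem}\label{thm:general}
Let $Z$ be a Noetherian domain such that $Z'^\times/Z^\times$ is finitely generated and no critical prime has finite index. If some critical prime has a number field as residue field, assume also that $Z$ is seminormal or that $Z'^\times/Z^\times$ is finite. Let $P_1,\ldots,P_s\in Z[y]$ be coprime in $Q[y]$. Then for some $m\in Z$, the common divisors of $P_1(m),\ldots,P_s(m)$ are exactly the fixed divisors. In particular {\rm (RS)} holds.
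\end{theorem}

We define in \S\ref{ssec:unit} some sets that contain no progression, and show in \S\ref{ssec:ingredient} that each $E_\fp$ lies in such a set.

\subsection{Unit equations}\label{ssec:unit}
A \emph{minimal relation} is a vanishing sum of nonzero terms with no nonempty proper vanishing subsum. The next lemma uses the differentiation and Frobenius descent method of Masser \cite{Ma}. In characteristic $0$ it also follows from \cite{BM}.

\begin{lemma}\label{lem:ff}
Let $K$ be a function field in one variable over an algebraically closed field of characteristic exponent $p$. Given $n$ and $h$, there is a constant $c$ with the following property. If $S$ is a set of at most $h$ places and $x_1+\cdots+x_n=0$ is a minimal relation between $S$-units, then for all $i,j$ and every place $v$, the integer $v(x_i/x_j)$ is a sum of at most $c$ terms $\pm p^e$ with $e\geq0$.
\end{lemma}

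\begin{proof}
We use induction on $n$. There is nothing to prove if all the $x_i/x_n$ are constant, as they are for $n=2$. Otherwise write $x_i/x_n=z_i^q$ for all $i$, with $z_i\in K$ and $q$ the largest possible power of $p$. Then $\sum z_i=0$ is a minimal relation between $S$-units. The differentials $\omega_i=dz_i/z_i$ are not all equal, since $\omega_n=0$ and some $dz_i$ is nonzero. For each $l$ we have
\[
\textstyle\sum_i z_i(\omega_i-\omega_l)=0 .
\]
A nonzero $\omega_i-\omega_l$ has only simple poles, all in $S$. So it has at most $2g+h$ zeros counted with multiplicity, where $g$ is the genus.

Drop the zero terms of the displayed sum and split the rest into minimal relations. Each has fewer than $n$ terms. After division by one of its terms, it is a relation between $S'$-units with $|S'|\leq h+n(2g+h)$. Join $i$ and $j$ by an edge if they occur in the same such relation for some $l$. By induction, and because the orders of the nonzero $\omega_i-\omega_l$ are bounded, $v(z_i/z_j)$ is then a sum of boundedly many terms $\pm p^e$.

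If $I$ is a connected component of this graph, then $\sum_{i\in I}z_i(\omega_i-\omega_l)=0$ for every $l$. Subtracting two of these equations with different $\omega_l$ gives $\sum_{i\in I}z_i=0$. So the graph is connected. Add along paths and multiply by $q$.
\end{proof}

Let $\Omega$ be an algebraically closed field with prime field $k_0$. Call a subgroup $G\subset\Omega^\times$ \emph{admissible} if it is generated by $k_0^\times$ and finitely many elements. Let $E(G,N)$ be the set of roots of the nonzero polynomials of degree at most $N$ whose coefficients are sums of at most $N$ elements of $G$, the empty sum being allowed.

\begin{proposition}\label{prop:small}
The set $E(G,N)$ contains no progression of a subring $D\subset\Omega$ in either of these cases:

\noindent{\rm (a)} $G$ is finitely generated and $k_0=\Qq$.

\noindent{\rm (b)} $G$ is admissible and $\Frac D$ is not finite over $k_0$.
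\end{proposition}

\begin{proof}
Substituting $b+cX$ for the variable only enlarges $N$ and adds finitely many generators to $G$. So it suffices to show that $D\not\subset E(G,N)$.

Suppose $\theta\neq0$ and $\theta^n\in E(G,N)$. Then some sum of at most $N(N+1)$ terms $g\theta^{nj}$ vanishes, while for some $j$ the terms with that exponent do not add up to zero. Splitting the sum into minimal relations, we obtain:

\smallskip\noindent
(1) \emph{some minimal relation of at most $N(N+1)$ terms in the group $\langle G,\theta\rangle$ has two terms whose quotient is $g\theta^{nj}$, with $g\in G$ and $1\leq j\leq N$.}
\smallskip

(a) Let $\theta$ be a prime number no positive power of which lies in $G$. In a finitely generated multiplicative group in characteristic $0$, there are up to scaling only finitely many minimal relations of given length \cite{ESS}. So the $\theta^{nj}$ in (1) lie in finitely many cosets of $G$, and $n$ is bounded.

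(b) Suppose first that $D$ is algebraic over $k_0$. Then it has elements of arbitrarily large degree. The algebraic closure $k_1$ of $k_0$ in the finitely generated field $k_0(G)$ is finite over $k_0$. The algebraic elements of $E(G,N)$ have degree at most $N$ over $k_1$, so they do not exhaust $D$.

Suppose now that $x\in D$ is transcendental. Complete it to a transcendence basis $x,x_2,\ldots,x_r$ of $k_0(G,x)$. Let $k$ be the algebraic closure of $k_0(x_2,\ldots,x_r)$ and $K=k(G,x)$. The elements of $G$ are $S$-units for some finite set $S$ of places of $K/k$. There are infinitely many monic irreducible polynomials over $k_0$, so some nonzero $\theta\in D\cap k_0[x]$ has a zero $v\notin S$.

If $\theta^n\in E(G,N)$, then by (1) and Lemma \ref{lem:ff}, some $njv(\theta)$ with $1\leq j\leq N$ is a sum of at most $c$ terms $\pm p^e$, where $c$ does not depend on $n$. These sums have density zero in $\Zz$: there are finitely many if $p=1$, and otherwise they occupy at most $(2l+1)^c$ classes modulo $p^l$ for every $l$. Hence $\theta^n\notin E(G,N)$ for some $n\geq1$.
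\end{proof}

\subsection{The structure of the exceptional sets}\label{ssec:ingredient}

\begin{proposition}\label{prop:structure}
In the setting of \S\ref{ssec:E}, assume that $Z'^\times=Z^\times\Gamma$ with $\Gamma$ a finitely generated group. Let $\fp\in\Sigma$ have infinite index, and let $\Omega$ be an algebraic closure of its residue field $\kappa$. Then $E_\fp\subset E(G,N)$ for some admissible $G$ and some $N$. If $Z$ is seminormal and $\kappa$ has characteristic $0$, one can instead take $G$ finitely generated.
\end{proposition}

\begin{proof}
Put $A=Z_\fp$ and write $\bar m$ for $m\bmod\fp$. Up to $Z^\times$, each divisor of $\delta$ is $a_0/\gamma$, with $\gamma\in\Gamma$ and $a_0$ in a finite set. Finite sets and finite unions are absorbed by enlarging $G$ and $N$. So we may fix one of the polynomials $F=P_i/a_0=\sum_jf_jy^j$ and consider the $m\in Z$ for which some $\gamma\in\Gamma$ satisfies:

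\smallskip\noindent
(2) \emph{the classes $\eta_j$ of the $\gamma f_j$ in $Q/A$ are killed by a power of $\fp$, are not all zero, and $\sum_jm^j\eta_j=0$.}
\smallskip

\noindent
The first condition holds because a witness of $a$ is minimal in the support of $M_a$.

\smallskip\noindent
\emph{1st step: reduction to finite length.}
The ring $B=A[\Gamma]$ is finite over $A$. Let $L=B+\sum_jBf_j$ and $M=L/A$. The elements of $M$ killed by a power of $\fp$ form a module of finite length. By Krull's intersection theorem it meets some $\fp^nM$ trivially, where $n\geq1$ does not depend on $\gamma$ or $m$. So the largest $e$ such that all $\eta_j$ lie in $\fp^eM$ is less than $n$, and we may fix $e$ too.

There is a flat local Artinian $A/\fp^nA$-algebra $\widehat A$ with maximal ideal $\fp\widehat A$ and residue field $\Omega$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. By Cohen's structure theorem it is a finite algebra over $\Lambda$, where $\Lambda=\Omega$ if $\kappa$ has characteristic $0$, and $\Lambda$ is the ring of Witt vectors $W(\Omega)$ if $\kappa$ has characteristic $p>0$. Let $[\,\cdot\,]:\Omega\to\Lambda$ be the identity, resp.\ the Teichm\"uller map.

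In $\widehat M=(M/\fp^{e+1}M)\otimes_A\widehat A$, the $\eta_j$ are killed by $\fp\widehat A$ and, by faithful flatness, are not all zero. Therefore
\[
\textstyle\sum_j[\bar m]^j\eta_j=0\quad\text{in }\widehat M. \tag{3}
\]

\noindent
\emph{2nd step: dependence on $\gamma$.}
The ring $\widehat B=B\otimes_A\widehat A$ is a finite product of Artinian local rings, with idempotents $\varepsilon_i$ and residue maps $\chi_i:\widehat B\to\Omega$. Write $\gamma=\gamma_u\sum_i[\chi_i(\gamma)]\varepsilon_i$. Then $\gamma\mapsto\gamma_u$ is a homomorphism and $\gamma_u-1$ is nilpotent.

If $\kappa$ has characteristic $p$, then $p$ is nilpotent in $\widehat B$. Each $\gamma_u$ then has finite order, so there are finitely many of them. If $\kappa$ has characteristic $0$, the $\gamma_u$ lie in a $\Qq$-algebra generated by finitely many nilpotents, which is finite-dimensional.

In both cases there are fixed $b_1,\ldots,b_r\in\widehat B$ such that every $\gamma$ is of the form $\sum_l[g_l]b_l$ with $g_l\in G_0\cup\{0\}$. Here $G_0$ is the admissible group generated by $k_0^\times$ and the $\chi_i(\Gamma)$. Hence $\eta_j=\sum_l[g_l]e_{lj}$, where $e_{lj}\in\widehat M$ is the image of $b_lf_j\in L\otimes_A\widehat A$.

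\smallskip\noindent
\emph{3rd step: an equation for $\bar m$.}
Fix a decomposition of the $\Lambda$-module $\widehat M$ as a finite direct sum of copies of $\Omega$, resp.\ of truncated Witt rings $W_h(\Omega)$. Project onto a summand in which the $\eta_j$ are not all zero.

In characteristic $0$, (3) is now a nontrivial polynomial equation for $\bar m$. In characteristic $p$, let $i$ be the first index for which the $i$-th Witt coordinate $\eta_{j,i}$ of some $\eta_j$ is nonzero. The $i$-th coordinate of (3) reads $\sum_j\eta_{j,i}\,\bar m^{jp^i}=0$. In both cases the degree is bounded, and the coefficients are values at $(g_1,\ldots,g_r)$ of polynomials from a fixed finite list. Adjoining the nonzero coefficients of these polynomials to $G_0$ gives $G$.

\smallskip\noindent
\emph{The seminormal case.}
Let $A'$ be the integral closure of $A$. By (2), $F(m)\in A'$. If some $f_j\notin A'$, Lemma \ref{lem:finite}(a) in $Q/A'$ leaves finitely many $\bar m$. Otherwise, let $J$ be the Jacobson radical of the finite $A$-algebra $B=A[\Gamma,f_0,f_1,\ldots]$. Then $C=B/J$ is a finite product of finite extensions of $\kappa$.

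We claim that $\eta_j=0$ if the image of $x=\gamma f_j$ in $C$ lies in $\kappa$. After subtracting an element of $A$ we have $x\in J$, so $x$ lies in the radical of $\fp A[x]$. By (2), the finitely generated module $A[x]/A$ is killed by a power of $\fp$. Hence $x^l\in A$ for all large $l$. The localization $A$ is seminormal, so descending induction on $l$ gives $x\in A$, as claimed.

Fix a basis of the $\kappa$-linear forms on $C$ vanishing on $\kappa$. For some $\lambda$ in this basis, the equation $\sum_j\lambda(\gamma f_j)\bar m^j=0$ is nontrivial. As $C$ is \'etale over $\kappa$, we can write $\lambda=\sum_\sigma c_\sigma\sigma$, where $\sigma$ runs over the $\kappa$-algebra maps $C\to\Omega$. Take $G$ generated by the $\sigma(\Gamma)$ and the nonzero $c_\sigma\sigma(f_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $\fp\in\Sigma$ have infinite index. If $\fp$ is not critical or $Z'^\times/Z^\times$ is finite, then $E_\fp$ is finite by Lemma \ref{lem:finite}. Otherwise, either the residue field is not finite over its prime field, or it is a number field and $Z$ is seminormal. In both cases $E_\fp$ contains no progression, by Propositions \ref{prop:small} and \ref{prop:structure}. Proposition \ref{prop:glue} concludes the proof. \qed

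\smallskip
If $Z$ is a finitely generated domain, the group $Z'^\times$ is finitely generated. If $Z$ is the coordinate ring of a geometrically integral $k$-variety, so is $Z'^\times/k^\times$. For both facts see \cite[Ch.~2, \S7]{La}. Together with Lemma \ref{lem:crit}(c), Theorem \ref{thm:general} thus gives the sufficiency of (M) in Theorem \ref{thm:main}. It also gives the ``if'' part of Theorem \ref{thm:var}, since all residue fields there contain $k$.

\section{The finite index obstruction}\label{sec:finite}

\subsection{Two polynomials}
As in \cite[\S2.4]{BDKN}, we make the common divisor depend on whether $m$ lies in a given maximal ideal.

\begin{proposition}\label{prop:two}
Let $\fm$ and $B$ be as in Lemma \ref{lem:crit}{\rm (b)}, with $Z/\fm\simeq\Ff_q$. Suppose that $w\in B\setminus Z$ satisfies:

\smallskip\noindent
{\rm (4)} every nonunit of $Z$ that divides a power of $w$ in $B$ is divisible by $w^2$ in $B$.
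\smallskip

\noindent Then {\rm (RS)} fails for $Z$.
\end{proposition}

\begin{proof}
Choose a nonzero $d\in\fm$ with $dB[1/w]$ maximal and, subject to this, with $dB$ maximal. We claim that $dw\in\fm$ is irreducible in $Z$. Otherwise $dw=a\mu$ with $\mu\in\fm$ and $a$ a nonunit of $Z$. By the first maximality $a$ is a unit of $B[1/w]$, so it divides a power of $w$. In particular $w\notin B^\times$. By (4) we get $d\in w\mu B$, which contradicts the second maximality.

In the finite ring $B/\fm$, the element $w$ is a unit or a zero divisor. Lift its inverse, resp.\ a nonzero element killing it, to $w^*\in B$. Then $w^*\notin Z$ and $ww^*\in Z$. Put
\[
P_1=dw\,y,\qquad P_2=dww^*(y^{q-1}-1).
\]
Both values at $m$ are divisible by $d$ if $m\in\fm$, and by $dw$ if $m\notin\fm$. On the other hand, $P_1(1)=dw$ is irreducible and does not divide $P_2(0)=-dww^*$. So (AV) holds.
\end{proof}

\subsection{Irreducible hypersurfaces}
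We find $w$ through a statement of Dirichlet--Bertini type. See \cite{Ch} for an arithmetic Bertini theorem, and \cite[Theorem 2.6]{Ki} for a sharper result in dimension two, also proved with a pencil and Hilbert's theorem.

\begin{lemma}\label{lem:bertini}
Let $B$ be an infinite finitely generated domain, $\fm$ an ideal of finite index, and $\mathcal S$ a finite set of nonzero primes not containing $\fm$. Let $w_0\in B$ and, if $\dim B=1$, assume that $w_0$ is invertible modulo $\fm$. Then some nonzero $w\in w_0+\fm$ lies in no prime of $\mathcal S$ and is such that $wB$ has at most one minimal prime.
\end{lemma}

\begin{proof}
Adjusting $w_0$ modulo $\fm$ as in the proof of Proposition \ref{prop:glue}, we can make it avoid any finite set of primes not containing $\fm$.

If $\dim B=1$, the normalization $B'$ is a ring of $S$-integers of a global field. Let $\mathfrak f$ be a nonzero ideal of $B'$ contained in $\fm$ and in the primes of $\mathcal S$. Make $w_0$ prime to $\mathfrak f$. Dirichlet's theorem \cite[(A.10)]{BMS} gives a prime element $w$ of $B'$ congruent to $w_0$ modulo $\mathfrak f$, and this $w$ is suitable.

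Let $\dim B\geq2$, so that no prime of height one is maximal. Make $w_0$ nonzero and outside the primes of $\mathcal S$. Let $R\subset B$ be $\Zz$ or a polynomial ring $\Ff_p[x]$, and $K=\Frac R$. Call a prime of $B$ \emph{vertical} if it meets $R\setminus\{0\}$. Choose a nonzero $\pi\in R$ lying in all vertical minimal primes of $w_0B$. As $\dim B\otimes_RK\geq1$, there is a nonvertical prime $\fq_0$ of height one with $w_0\notin\fq_0$.

By prime avoidance, there is a nonzero $c$ outside all minimal primes of $w_0B$ which lies in $\fm$, in $\fq_0$, in the primes of $\mathcal S$, and in those minimal primes of $\pi B$ that do not contain $w_0$. Then $\varphi=w_0/c$ is transcendental over $K$, since $1/\varphi$ is a nonzero nonunit of the $K$-algebra $B_{\fq_0}$. We take $w=w_0+\tau c$ with $\tau\in R$. Any minimal prime $\fq$ of $wB$ has height one and does not contain $c$.

We first exclude vertical $\fq$. By generic flatness there is a nonzero $h\in R[\varphi]$ such that $B[1/c,1/h]$ is flat over $R[\varphi]$. If $\fq$ contains a prime element $\ell$ of $R$, then $\fq B[1/c]$ lies over the height two prime $(\ell,\varphi+\tau)$, so it contains $h$ by going-down. Hence $\ell$ belongs to a finite set independent of $\tau$.

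Impose $\tau\equiv1\pmod\pi$, and $\tau\equiv0\pmod\ell$ for the $\ell\nmid\pi$ in this set. If $\ell\mid\pi$, then $\fq$ is a minimal prime of $\pi B$ not containing $c$. So it contains $w_0$, hence $\tau$, which is impossible. If $\ell\nmid\pi$, then $\fq$ contains $\tau$, hence $w_0$, hence $\pi$, which is also impossible.

For $\tau$ in this progression, the minimal primes of $wB$ therefore correspond to the components of the fiber $\varphi=-\tau$ of $\operatorname{Spec}(B[1/c]\otimes_RK)$. It suffices to make the corresponding fiber of its normalization $X$ irreducible. Let $E$ be the separable algebraic closure of $K(\varphi)$ in $\Frac B$. Over a dense open subset $U$ of the line, $\varphi$ factors on $X$ through a finite \'etale cover $Y\to U$ with function field $E$. The generic fiber over $Y$ is geometrically irreducible, hence so are all but finitely many fibers \cite[IV, 9.7.7]{EGA}. As $R$ is Hilbertian, there are infinitely many $\tau$ in the progression such that $Y$ has a single point above $-\tau$. Almost all of them are suitable.
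\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Suppose that (M) fails. Lemma \ref{lem:crit} gives $\fm$ and $B$ as in Proposition \ref{prop:two}. We need $w\in B\setminus Z$ satisfying (4). Any $w\in B^\times\setminus Z$ does, so assume that $B^\times=Z^\times$.

\smallskip\noindent
\emph{1st case: $B$ has two maximal ideals $\fn_1\neq\fn_2$ containing $\fm$.}
There is $w\in\fn_1\setminus\fn_2$ such that $wB$ has a single minimal prime. If $\dim B\geq2$, this is Lemma \ref{lem:bertini}. If $\dim B=1$, it holds because $\fn_1$ is the radical of an invertible ideal and $\operatorname{Pic}(B)$ is finite. A nonunit of $B$ dividing a power of $w$ has the same radical as $w$, so it lies in $\fn_1\setminus\fn_2$. This set does not meet $Z$. Hence $w\notin Z$ and (4) holds.

\smallskip\noindent
\emph{2nd case: $B/\fm$ is local.}
For $x\in B\setminus Z$, one of $x$ and $1+x$ is invertible modulo $\fm$. The ring $B$ has finitely many critical primes, since its normalization is finite. So Lemma \ref{lem:bertini} gives $w_1\in B\setminus Z$ outside all of them, such that $w_1B$ has a single minimal prime $\fq$.

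Let $W$ be the set of divisors in $B$ of powers of $w_1$. By Lemma \ref{lem:crit}(a), $B_\fq$ is a discrete valuation ring and $\fq$ is the only associated prime of $B/aB$ for each nonunit $a\in W$. So divisibility in $W$ is decided by the valuation at $\fq$. If $w\in W$ has least positive valuation, it follows that $W=\{\varepsilon w^j : \varepsilon\in Z^\times,\ j\geq0\}$. As $w_1\notin Z$, we have $w\notin Z$. Thus a nonunit of $Z$ lying in $W$ has $j\geq2$, which is (4). \qed

\subsection{Proof of Theorem \ref{thm:local}}
Normal Noetherian domains satisfy (RS), by \cite{BDK} or Theorem \ref{thm:general}. Let $Z\neq Z'$ be semilocal and let $J$ be the Jacobson radical of $Z'$.

\smallskip\noindent
\emph{1st case: there is $\theta\in J\setminus Z$.}
Choose $c\neq0$ with $cZ[\theta]\subset Z$, and a nonzero $d\in(Z:\theta)$ with $dZ$ maximal. Put $P_1=d(1+\theta y)$ and $P_2=dc$. For every $m\in Z$ we have $1+\theta m\in Z[\theta]^\times$, so $P_1(m)$ is a nonunit dividing $P_2$. A fixed divisor $a$ divides $d$ and $d\theta$. Then $d/a\in(Z:\theta)$, so $a$ is a unit. Thus (RS) fails.

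\smallskip\noindent
\emph{2nd case: $J\subset Z$.}
The Jacobson radical of $Z$ then kills $Z'/Z$, so there is a critical maximal ideal $\fm$. Let $B$ be as in Lemma \ref{lem:crit}(b). It is semilocal.

If $Z/\fm$ is finite, choose $w\in B\setminus Z$ which is not nilpotent modulo $\fm$ and avoids the maximal ideals of $B$ not containing $\fm$. No nonunit of $Z$ divides a power of $w$, so Proposition \ref{prop:two} applies.

If $Z/\fm$ is infinite, choose $\theta\in B\setminus Z$, a monic $f\in Z[y]$ with $f(\theta)=0$, nonzero generators $\mu_i$ of $\fm$, and a nonzero $d\in\fm$ with $dZ$ maximal. Consider the polynomial $d\,f(y)(y-\theta)$ and the constants $d\mu_i$. If $f(m)\in\fm$, their values at $m$ are divisible by $d$. Otherwise $m-\theta$ is invertible modulo $\fm$, hence congruent to some $\varepsilon\in B^\times$, and the values are divisible by $d\varepsilon\in\fm$.

Using two incongruent $m$ with $f(m)\notin\fm$, we see that the ideal generated by all the values contains $d$ and $d\theta$. A fixed divisor $a$ thus satisfies $d/a\in(Z:\theta)=\fm$, and so is a unit. \qed

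\section{The number field obstruction}\label{sec:nf}

\subsection{End of the proof of Theorem \ref{thm:var}}
If $k$ is finite, $k[x^2,x^3]$ fails (M), hence (RS). Let $k$ be a number field and $(\omega_i)$ a $\Zz$-basis of its ring of integers $\mathcal O$. Obtain $Z'$ from $k[x]$ by inverting all $1+\omega_ix$ and $1+\omega_ix^2$. By Gauss's lemma, every $u\in Z'^\times$ with $u(0)=1$ expands as $1+n_1x+n_2x^2+\cdots$ with $n_1,n_2\in\mathcal O$. Every pair $(n_1,n_2)\in\mathcal O^2$ occurs.

For $\varphi=\sum\varphi_jx^j\in Z'$ put $\lambda(\varphi)=\varphi_0+2\varphi_1+4\varphi_2$, and let $Z=k+x^3\ker\lambda$. It contains $x^6Z'$, so it is a subalgebra of finite codimension, and it is the coordinate ring of a geometrically integral curve. For $u\in Z'^\times$, none of $\lambda(u)$, $\lambda(xu)$, $\lambda(x^2u)$ vanishes. So for $i>0$ we have $x^iu\in Z$ exactly when $i\geq6$.

Let $h\in\mathcal O[y]$ be monic, nonconstant, and without roots modulo the primes above $2$. Put
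\[
P_1=x^9\big(2h(y)+(4-h(y))x\big),\qquad P_2=x^{12}.
\]
For $m\in Z$ and $u=1+n_1x+n_2x^2+\cdots$, one computes
\[
\lambda\big(uP_1(m)/x^9\big)=8\big(1+2n_1+n_2\,h(m(0))\big).
\]
Since $1/h(m(0))$ is integral at the primes above $2$, this vanishes for some $n_1,n_2\in\mathcal O$. Then $x^6/u$ divides $P_1(m)$ and $P_2$ in $Z$.

The values of $P_1$ on $k$ span $kx^9+kx^{10}$. A nonunit fixed divisor would therefore be of the form $x^iu$ with $i\geq6$ and $u\in Z'^\times$. That it divides $x^9$ forces $i=9$, and then it does not divide $x^{10}$. So (AV) holds and (RS) fails. \qed

\subsection{Proof of Theorem \ref{thm:undec}}\label{ssec:undec}
No algorithm decides whether a polynomial $f\in\Zz[X_1,\ldots,X_r]$ has a zero in $\Zz^r$ \cite{Mat}. From $f$ we construct a domain $Z$ satisfying (M), such that (RS) holds if and only if $f$ has such a zero.

\smallskip\noindent
\emph{The ring.}
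Let $R=\Zz[u,z_1^{\pm1},\ldots,z_r^{\pm1}]$ and $Z'=R[x^{\pm1}]$. Put $\rho=x-1$ and $\xi=\rho^2/x$. Let $V$ be the kernel of the $\Zz[u]$-linear map $R\to\Zz[u]$ sending $z^\nu$ to $f(\nu)$ for $\nu\in\Zz^r$. Fix a positive integer $d>\deg f$. The $d$-th finite differences of $f$ vanish, so $V$ contains the ideal $\mathfrak j=(z_1-1,\ldots,z_r-1)^d$ of $R$. Hence $V$ is a module over $R_0=\Zz[u]+\mathfrak j$.

Let $o$ be the point $x=-1$, $u=0$, $z_i=1$, and put $D(\varphi)=(x\,\partial\varphi/\partial x)(o)$. Define subrings of $Z'$ by
\[
Z_1=R_0+\xi^2V+\rho^7Z',\qquad Z_2=\ker D,\qquad Z=Z_1\cap Z_2 .
\]
Note that $D(\xi)=0$ and $\xi(o)\neq0$. The ring $Z$ contains $u\rho^7Z'$. It also contains the polynomial ring $A$ over $\Zz$ in $u$, $\xi^4$ and the $(z_i+z_i^{-1}-2)^d$, over which $Z'$ is free of finite rank. So $Z$ is finitely generated, with normalization $Z'$.

Generators of the $A$-modules $Z_1$ and $Z_2=\Zz+(u,z_1-1,\ldots,z_r-1,(x+1)^2)Z'$ can be written down from $f$. Gr\"obner bases over $\Zz$ then compute generators of their intersection, and a presentation of the ring $Z$.

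The $Z$-module $Z'/Z$ embeds in $Z'/Z_1\times Z'/Z_2$. The first factor is isomorphic as a $\Zz[u]$-module to $R/R_0\oplus R/V\oplus R^5$, which is torsion-free. The second is isomorphic through $D$ to $Z/\fp\simeq\Zz$, where $\fp=\{\varphi\in Z : \varphi(o)=0\}$. So the residue field of every critical prime other than $\fp$ contains $\Qq(u)$, and (M) holds.

By the \emph{order} of an element we mean its $\rho$-adic valuation. Let $\fq=\rho Z'\cap Z$, a prime of height one and infinite index, distinct from $\fp$. With $K=\Frac R$, the ring $Z_\fq$ is contained in the local ring $K+K\xi^2+\rho^7Z'_{(\rho)}$. Hence:

\smallskip\noindent
(5) \emph{a nonzero element of $Z_\fq$ has order $0$, $4$ or at least $7$. In the first two cases it is of the form $b(1+O(\rho^2))$, resp.\ $b\,\xi^2(1+O(\rho^2))$, with $b\in K^\times$.}

\smallskip\noindent
\emph{1st case: $f(\nu_0)=0$ for some $\nu_0\in\Zz^r$.}
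Then $\xi^2z^{\nu_0}$ is a nonunit of $Z$, and it divides in $Z$ every element of $Z\cap\rho^{11}Z'$. Let $P_1,\ldots,P_s$ be as in Definition \ref{def:RS}. By (AV), one of their coefficients, say $c$, has order at most $10$.

In \S\ref{ssec:E}, choose $\fp(a)=\fq$ whenever $\fq$ is in the support of $M_a$. This is allowed because $\fq$ has height one. If $\fp(a)=\fp$, then both $a$ and $c/a$ lie in $Z_\fq$, and one of them has order at most $5$. Write $a=\pm a_0x^nz^\nu$ with $a_0$ in a finite set. As $x^n=1+n\rho+O(\rho^2)$, (5) shows that $a_0$ determines $n$. Moreover $z^\nu\in Z_\fp^\times$, because $\xi^4z^{\pm\nu}\in Z$ and $\xi^4\in Z\setminus\fp$.

So $E_\fp$ is finite (if $\fp\in\Sigma$), by Lemma \ref{lem:finite}. The other exceptional sets contain no progression, by Lemma \ref{lem:finite} and Propositions \ref{prop:small}(b) and \ref{prop:structure}. Proposition \ref{prop:glue} gives (RS).

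\smallskip\noindent
\emph{2nd case: $f$ has no zero in $\Zz^r$.}
Put
\[
P_1=u\rho^{14}\big(\rho+2(x+1)y\big),\qquad P_2=u^2\rho^{14}.
\]
For $\varphi(o)\neq0$, let $\ell(\varphi)=D(\varphi)/\varphi(o)$. This function turns products into sums, and
\[
\ell(x)=1,\qquad\ell(z_i)=0,\qquad\ell(\rho)=\tfrac12,\qquad\ell\big(\rho+2(x+1)m\big)=\tfrac12+m(o).
\]
It follows that for every $m\in Z$, the nonunit $u\rho^7x^{m(o)+4}$ divides $P_1(m)$ and $P_2$ in $Z$.

Let $a$ be a fixed divisor. It divides $P_1(0)=u\rho^{15}$ and $P_2$, so $a=\pm u^e\rho^ix^nz^\nu$ with $e\leq1$ and $i\leq14$. If $e=1$, then $\ell(P_1(0)/a)$ and $\ell(P_1(1)/a)$ would both vanish, whereas they differ by $1$. So $e=0$, and $\ell(a)=0$ shows that $i$ is even and $a=\pm\xi^{i/2}z^\nu$.

By (5), each of $i$, $14-i$ and $15-i$ is $0$, $4$ or at least $7$. Hence $i=0$ or $i=4$. If $i=4$, then $a\in Z_1$ gives $z^\nu\in V$, that is $f(\nu)=0$, which is excluded. So $i=0$ and $a$ is a unit. Thus (AV) holds and (RS) fails. \qed

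\end{document}
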